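\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{property}[theorem]{Property}

\let\eps\varepsilon
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Emb}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\DISC}{DISC}
\DeclareMathOperator{\PAIR}{PAIR}
\DeclareMathOperator{\TUPLE}{TUPLE}
\DeclareMathOperator{\BDD}{BDD}

\begin{document}

\title[A short proof of a sparse counting theorem]{A short proof of a counting theorem for sparse pseudorandom hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohayakawa, Mota, Schacht and Taraz proved a sparse $3$-uniform analogue of
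R\"odl's universality theorem, which counts linear connector-free hypergraphs
in subhypergraphs of jumbled hypergraphs. We give a short proof of their
theorem, including the underlying counting lemma, that uses nothing beyond the
Cauchy--Schwarz and Jensen inequalities. The constants are polynomial in the
error, and the argument carries over to all higher uniformities.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-vertex graph has property $\cQ(\eta,\delta,\alpha)$ if each set of at
least $\eta n$ vertices induces a subgraph whose density differs from $\alpha$
by less than $\delta$. R\"odl~\cite{Ro} showed that this property forces
universality, however close $\eta$ is to~$1$.

\begin{theorem}\label{thm:rodl}
Given $k\geq1$ and $0<\alpha,\eta<1$, there is $\delta>0$ such that any large
enough graph with property $\cQ(\eta,\delta,\alpha)$ has an induced copy of
each $k$-vertex graph.
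\end{theorem}

Kohayakawa, Mota, Schacht and Taraz~\cite{II} obtained a counting version of
Theorem~\ref{thm:rodl} for sparse $3$-uniform hypergraphs that lie inside a
host which is jumbled, in a sense going back to Thomason~\cite{Th}. For a
$3$-uniform hypergraph $\Gamma$ on $V$ and sets $X\subseteq\binom V2$ and
$Y\subseteq V$, let $e_\Gamma(X,Y)$ be the number of $(S,y)\in X\times Y$ with
$S\cup\{y\}\in E(\Gamma)$.\footnote{Thus edges are counted with multiplicity,
as they are in~\cite[Fact~3.10]{II}. If each edge were counted only once, then
no $G$ with $q\binom n3$ edges would satisfy $\cQ'(\eta,\delta,q)$ for
$\delta\leq2/3$, and the theorem of~\cite{II} would be vacuous.}
Call $\Gamma$ \emph{$(p,\beta)$-jumbled} if
\[
 \big|e_\Gamma(X,Y)-p|X||Y|\big|\leq\beta\sqrt{|X||Y|}
\]
for all such $X$ and $Y$. The hypergraphs to be counted are \emph{linear}, that
is, no two edges have two common vertices. They are also
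\emph{connector-free}: there is no edge $e$ and vertex $v\notin e$ such that
three edges through $v$ each meet $e$ in exactly one vertex.

The proof in~\cite{II} has three stages. The first passes from large sets to
arbitrary sets by a partition argument and a case analysis. The second
controls codegrees by finding a regular pair in an auxiliary graph and applying
an inheritance lemma adapted from Kohayakawa, R\"odl, Schacht and
Skokan~\cite{KRSS}. The third is the main theorem of a separate paper~\cite{I},
which extends work of Kohayakawa, R\"odl and Sissokho~\cite{KRS} on graphs. The
second stage is closely related to the counting lemma for $4$-cycles of Conlon,
Fox and Zhao~\cite[Proposition~4.13]{CFZ} (see also~\cite[Lemma~12]{ABSS}),
which needs jumbledness of the same order.

We keep this overall plan, but prove all three stages from scratch. The first
reduces to taking complements and does not involve the host. The second is one
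short calculation. Its method, doubling a vertex by Cauchy--Schwarz and then
removing an edge of the host by jumbledness, comes from~\cite{CFZ}. The point
here is that the degree bound already assumed in~\cite{II} makes the relevant
function bounded, so that nothing has to be truncated or discarded. The third
stage rests on the second moment argument and the greedy bound on extensions
from~\cite{I,KRS}. We control pairs of vertices directly and measure all errors
on average. This removes the transfer from pairs of pairs to pairs of vertices
in~\cite[Lemma~2.7]{I}, as well as the sorting of embeddings into induced,
non-induced, clean and polluted ones in~\cite[Section~3]{I}.

Section~\ref{sec:main} gives the statement of the theorem and an outline of the
argument. Three lemmas are proved in Section~\ref{sec:lemmas}, and the theorem
is deduced in Section~\ref{sec:proof}. Higher uniformities, which were left
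open in~\cite{II}, are treated in Section~\ref{sec:concluding}.

\section{Main result}\label{sec:main}

Let $G$ be a $3$-uniform hypergraph on a set $V$ of $n$ vertices, and put
$P=\binom V2$. For $S\in P$ let $N(S)=\{y\in V\colon S\cup\{y\}\in E(G)\}$.
As in~\cite{II}, $G$ satisfies $\cQ'(\eta,\delta,q)$ if
\[
 \big|e_G(X,Y)-q|X||Y|\big|\leq\delta q|X||Y|
\]
whenever $X\subseteq P$ and $Y\subseteq V$ have $|X|\geq\eta|P|$ and
$|Y|\geq\eta n$. It satisfies $\BDD(k,C,q)$ if
\[
 |N(S_1)\cap\dots\cap N(S_r)|\leq Cnq^r
\]
whenever $1\leq r\leq k$ and $S_1,\dots,S_r\in P$ are distinct. We write
$\Emb(H,G)$ for the set of \emph{embeddings} of $H$ in $G$, the injections
$V(H)\to V$ that send edges to edges, and $v(H)$ and $e(H)$ for the numbers of
vertices and edges of~$H$.

\begin{theorem}\label{thm:main}
Given $0<\alpha,\eta<1$, $C>1$ and an integer $k\geq4$, there is $c>0$ with the
following property. Let $0<\eps<1$ and $\delta=c\eps^4$, and let
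$0<\alpha p\leq q\leq p\leq1$ and $nq^k\geq1/\delta$. Assume that
\begin{enumerate}[label=\upshape(\itshape\roman*\upshape)]
\item $\Gamma$ is a $(p,\beta)$-jumbled $3$-uniform hypergraph on $n$ vertices,
 where $\beta\leq\delta p^2n^{3/2}$;
\item $G\subseteq\Gamma$ is spanning and satisfies $\cQ'(\eta,\delta,q)$ and
 $\BDD(k,C,q)$.
\end{enumerate}
Then each $k$-vertex $3$-uniform hypergraph $H$ that is linear and
connector-free satisfies
\[
 \big||\Emb(H,G)|-n^kq^{e(H)}\big|<\eps n^kq^{e(H)}.
\]
\end{theorem}

This contains the main theorem of~\cite[Theorem~2.1]{II}, with the constant
$\gamma$ of that statement equal to $\delta$. Indeed, the assumptions
$n^{-1/k}\ll p=o(1)$ and $q\geq\alpha p$ made there give $p\leq1$ and
$nq^k\geq1/\delta$ for large $n$. The further assumption
$|E(G)|=q\binom n3$ is not needed.

The symbol $\E$ denotes a uniform average, in which $S,S_1,S_2,\dots$ range
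over $P$ and $y,z,z'$ range over $V$, independently and with repetitions
allowed. Put
\[
 f(S,y)=q^{-1}\,\one\big[S\cup\{y\}\in E(G)\big]
 \qquad\text{and}\qquad g=f-1 .
\]
The proof passes through three properties, which are averaged variants of the
properties with the same names in~\cite{I,II}.

\begin{property}[Discrepancy]
$G$ satisfies $\DISC(\rho)$ if all functions $u\colon P\to[-1,1]$ and
$w\colon V\to[-1,1]$ obey $|\E_{S,y}\,g(S,y)u(S)w(y)|\leq\rho$.
\end{property}

\begin{property}[Pair]
$G$ satisfies $\PAIR(\rho)$ if $\E_{y,z}|K(y,z)-1|\leq\rho$, where
\[
 K(y,z)=\E_S\,f(S,y)f(S,z).
\]
\end{property}

\begin{property}[Tuple]
$G$ satisfies $\TUPLE(d,\rho)$ if $\E|D-1|\leq\rho$, where
\[
 D(S_1,\dots,S_d)=\E_y\prod_{i=1}^d f(S_i,y)
 =\frac{|N(S_1)\cap\dots\cap N(S_d)|}{nq^d}.
\]
For $d=0$ we set $D=1$.
\end{property}

We show in turn that $G$ satisfies $\DISC$, $\PAIR$ and $\TUPLE$, with errors
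of order $\delta$, $\delta^{1/2}$ and $\delta^{1/4}$. The last property implies
that deleting a vertex of $H$ hardly changes its normalized number of
embeddings, and the theorem follows.

\section{Main lemmas}\label{sec:lemmas}

In this section and the next, $G$, $\Gamma$, $n$, $p$ and $q$ satisfy the
hypotheses of Theorem~\ref{thm:main} for some $0<\delta\leq(1-\eta)/2$. In
particular,
\begin{equation}\label{eq:n}
 |P|\geq n\geq1/\delta\geq2/(1-\eta).
\end{equation}
The constants implicit in $O(\cdot)$ depend only on $\alpha$, $\eta$, $C$
and~$k$.

\subsection{\texorpdfstring{$\cQ'$}{Q'} implies \texorpdfstring{$\DISC$}{DISC}}

A small set is the difference of two large ones, and this is all that the first
step requires.

\begin{lemma}\label{lem:disc}
$G$ satisfies $\DISC(O(\delta))$.
\end{lemma}

\begin{proof}
The average $\E\,g(S,y)u(S)w(y)$ is bilinear in $u$ and $w$, so we may assume
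that both take values in $\{-1,1\}$. Let $m=\lceil2/(1-\eta)\rceil$, and split
each of the two level sets of $u$ into $m$ parts as equally as possible.
By~\eqref{eq:n}, each part $A$ has $|A|\leq|P|/m+1\leq(1-\eta)|P|$. As
$\one_A=\one_P-\one_{P\setminus A}$, the function $u$ is a sum of $4m$
functions $\pm\one_X$ with $|X|\geq\eta|P|$. Likewise, $w$ is a sum of $4m$
functions $\pm\one_Y$ with $|Y|\geq\eta n$. By $\cQ'(\eta,\delta,q)$, each of
the $16m^2$ resulting terms satisfies
\[
 \big|\E\,g(S,y)\one_X(S)\one_Y(y)\big|
 =\frac{\big|e_G(X,Y)-q|X||Y|\big|}{q|P|n}\leq\delta.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$\DISC$}{DISC} implies \texorpdfstring{$\PAIR$}{PAIR}}

This is the only step that involves $\Gamma$. Put
$\nu(S,y)=p^{-1}\one[S\cup\{y\}\in E(\Gamma)]$, so that
$0\leq f\leq\nu/\alpha$. We use jumbledness in its standard weighted form
(compare~\cite{CFZ}).

\begin{fact}\label{fact:jumbled}
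All functions $u\colon P\to[-1,1]$ and $w\colon V\to[-1,1]$ satisfy
\[
 \big|\E_{S,y}\,(\nu(S,y)-1)u(S)w(y)\big|\leq8\delta p\,(\E|u|)^{1/2}.
\]
\end{fact}

\begin{proof}
For $u=\one_X$ and $w=\one_Y$, the left side is at most
$\beta\sqrt{|X|n}/(p|P|n)\leq2\delta p\,(\E u)^{1/2}$, since $|P|\geq n^2/4$.
The bound $2\delta p\,(\E u)^{1/2}$ extends to $[0,1]$-valued functions:
average over $X=\{u>a\}$ and $Y=\{w>b\}$ with $a,b\in[0,1]$, and use the
concavity of the square root. Splitting $u$ and $w$ into positive and negative
parts costs a factor of~$4$.
\end{proof}

\begin{lemma}\label{lem:pair}
$G$ satisfies $\PAIR(O(\delta^{1/2}))$.
\end{lemma}

\begin{proof}
Choose signs $s(y,z)\in\{-1,1\}$ with $|K-1|=s\cdot(K-1)$, and let
\[
 h(S,y)=\E_z\,s(y,z)g(S,z).
\]
By $\BDD$ we have $\E_zf(S,z)\leq C$ for every $S$, and hence
\begin{equation}\label{eq:bounded}
 |h(S,y)|\leq\E_z|g(S,z)|\leq2C.
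\end{equation}
Since $K(y,z)-1=\E_S[f(S,y)g(S,z)+g(S,y)]$, we have
\[
 \E|K-1|=\E[fh]+\E_{S,y}\big[g(S,y)\,\E_zs(y,z)\big].
\]
The last term is $O(\delta)$ by Lemma~\ref{lem:disc}. By Cauchy--Schwarz,
\[
 (\E[fh])^2\leq\E[f]\,\E[fh^2]\leq\frac C\alpha\,\E[\nu h^2]
 =\frac C\alpha\Big(\E[h^2]+\E[(\nu-1)h^2]\Big).
\]
It remains to show that both averages on the right are $O(\delta)$.

For the first, expand one factor $h$ to get
\[
 \E[h^2]=\E_y\big[\E_{S,z}\,g(S,z)\,h(S,y)\,s(y,z)\big].
\]
For each fixed $y$ the inner average is $O(\delta)$, by Lemma~\ref{lem:disc}
with $u=h(\cdot,y)/(2C)$ and $w=s(y,\cdot)$.

For the second, expand both factors to get
\[
 \E[(\nu-1)h^2]=\E_{z,z'}\big[\E_{S,y}\,(\nu(S,y)-1)\,
 g(S,z)g(S,z')\,s(y,z)s(y,z')\big].
\]
As $|g|\leq1/q$, for fixed $z$ and $z'$ we may apply Fact~\ref{fact:jumbled}
with $u=q^2g(\cdot,z)g(\cdot,z')$ and $w=s(\cdot,z)s(\cdot,z')$. By concavity
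and~\eqref{eq:bounded}, this gives
\begin{align*}
 \big|\E[(\nu-1)h^2]\big|
 &\leq\frac{8\delta p}{q}\,\E_{z,z'}\big(\E_S|g(S,z)g(S,z')|\big)^{1/2}\\
 &\leq\frac{8\delta}{\alpha}\Big(\E_S\big(\E_z|g(S,z)|\big)^2\Big)^{1/2}
 \leq\frac{16C\delta}{\alpha}.\qedhere
\end{align*}
\end{proof}

\subsection{\texorpdfstring{$\PAIR$}{PAIR} implies \texorpdfstring{$\TUPLE$}{TUPLE}}

The second moment of $D$ equals the $d$th moment of $K$, which we can now
estimate.

\begin{lemma}\label{lem:tuple}
$G$ satisfies $\TUPLE(d,O(\delta^{1/4}))$ for every $0\leq d\leq k/2$.
\end{lemma}

\begin{proof}
Assume $d\geq1$. For $y\neq z$, counting the pairs that form an edge with both
$y$ and $z$ and using $\BDD$ gives
\begin{equation}\label{eq:K}
 K(y,z)=\frac1{2q^2|P|}\sum_{a\in V\setminus\{y,z\}}
 \big|N(\{a,y\})\cap N(\{a,z\})\big|\leq C,
\end{equation}
and so $K(y,z)^d\leq1+dC^{d-1}|K(y,z)-1|$. For $y=z$ we use $K\leq q^{-2}$.
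Since $nq^{2d}\geq nq^k\geq1/\delta$, Lemma~\ref{lem:pair} yields
\[
 \E[D^2]=\E[K^d]\leq1+dC^{d-1}\,\E|K-1|+\frac1{nq^{2d}}=1+O(\delta^{1/2}).
\]
Jensen's inequality and $\cQ'(\eta,\delta,q)$ for $X=P$ and $Y=V$ give
\[
 \E[D]=\E_y\big(\E_Sf(S,y)\big)^d\geq(\E[f])^d\geq(1-\delta)^d\geq1-d\delta.
\]
Therefore $(\E|D-1|)^2\leq\E[D^2]-2\E[D]+1=O(\delta^{1/2})$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $F\subseteq H$ put $t(F)=|\Emb(F,G)|/(n^{v(F)}q^{e(F)})$. We claim that
whenever $F'$ is obtained from $F$ by deleting a vertex $v$ and its edges,
\begin{equation}\label{eq:step}
 |t(F)-t(F')|=O(\delta^{1/4}).
\end{equation}
The hypergraph without vertices has $t=1$, so $k$ applications
of~\eqref{eq:step} give $|t(H)-1|\leq M\delta^{1/4}$ for some
$M=M(\alpha,\eta,C,k)>0$. The theorem then holds with
$c=\min\{(2M)^{-4},(1-\eta)/2\}$.

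To prove~\eqref{eq:step}, let $R_1\cup\{v\},\dots,R_d\cup\{v\}$ be the edges of
$F$ through $v$. By linearity the pairs $R_i$ are disjoint, so their union $R$
has $2d<k$ vertices. Moreover, $R$ contains no edge: by linearity the vertices
of such an edge would lie in three different $R_i$, which is impossible as $H$
is connector-free.

Fix $S_1,\dots,S_d\in P$. We first bound the number of $\phi\in\Emb(F',G)$ with
$\phi(R_i)=S_i$ for all~$i$. There are at most $2^d$ choices for $\phi$ on $R$.
Embed the other vertices one at a time. If a vertex completes $r$ edges of
$F'$, then its image lies in the common neighbourhood of $r\leq k$ distinct
pairs, so $\BDD$ leaves at most $Cnq^r$ choices for it (trivially so if $r=0$).
Every edge of $F'$ is completed at exactly one of these steps, because none
lies inside $R$. The number of such $\phi$ is therefore at most
\begin{equation}\label{eq:ext}
 2^dC^kn^{v(F')-2d}q^{e(F')}\leq C^k\,\frac{n^{v(F')}q^{e(F')}}{|P|^d}.
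\end{equation}

Each such $\phi$ extends to an embedding of $F$ by sending $v$ to any unused
vertex of $N(S_1)\cap\dots\cap N(S_d)$. At most $k\leq k\delta nq^d$ vertices
are used, so the number of extensions differs from $nq^d$ by at most
\[
 nq^d\big(|D(S_1,\dots,S_d)-1|+k\delta\big).
\]
Sum this over $\phi$ and over $(S_1,\dots,S_d)\in P^d$ using~\eqref{eq:ext},
and divide by $n^{v(F)}q^{e(F)}=nq^d\cdot n^{v(F')}q^{e(F')}$. We obtain
\[
 |t(F)-t(F')|\leq C^k\big(\E|D-1|+k\delta\big),
\]
and~\eqref{eq:step} follows from Lemma~\ref{lem:tuple}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The authors of~\cite{II} asked for a version of their theorem in uniformity
$\ell>3$. The proof above gives one. Define jumbledness, $\cQ'$ and $\BDD$ with
$P=\binom V{\ell-1}$, and define connector-free with $\ell$ edges through $v$
in place of three. Then Theorem~\ref{thm:main} holds for $\ell$-uniform
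hypergraphs under the condition $\beta\leq\delta p^2n^{\ell/2}$, with $c$ also
depending on~$\ell$. We take $c\leq1/\ell$, so that $n\geq\ell$
and~\eqref{eq:n} remains true. Only three further changes are needed.
\begin{enumerate}[label=\upshape(\itshape\roman*\upshape)]
\item In Fact~\ref{fact:jumbled}, use $|P|\geq(n/\ell)^{\ell-1}$. This affects
 only the constant~$8$.
\item In~\eqref{eq:K}, sum $|N(A\cup\{y\})\cap N(A\cup\{z\})|$ over the
 $(\ell-2)$-sets $A\subseteq V\setminus\{y,z\}$, and replace $2$ by $\ell-1$ in
 the denominator. The bound $C$ persists because
 $n\binom{n-2}{\ell-2}\leq(\ell-1)|P|$.
\item In Section~\ref{sec:proof}, the $R_i$ are $(\ell-1)$-sets and
 $2d\leq|R|=(\ell-1)d<k$. The factor $2^dn^{-2d}$ in~\eqref{eq:ext} becomes
 $(\ell-1)!^d\,n^{-(\ell-1)d}$, which is again at most $|P|^{-d}$.
\end{enumerate}

The host $\Gamma$ enters the proof only in Lemma~\ref{lem:pair}. We do not know
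whether the theorem holds without it, under $\cQ'$ and $\BDD$ alone.

\begin{thebibliography}{9}

\bibitem{ABSS}
P.~Allen, J.~B\"ottcher, J.~Skokan and M.~Stein,
\emph{Regularity inheritance in pseudorandom graphs},
arXiv:1606.01168.

\bibitem{CFZ}
D.~Conlon, J.~Fox and Y.~Zhao,
\emph{Extremal results in sparse pseudorandom graphs},
Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{I}
Y.~Kohayakawa, G.~O.~Mota, M.~Schacht and A.~Taraz,
\emph{Counting results for sparse pseudorandom hypergraphs~I},
arXiv:1602.08782.

\bibitem{II}
Y.~Kohayakawa, G.~O.~Mota, M.~Schacht and A.~Taraz,
\emph{Counting results for sparse pseudorandom hypergraphs~II},
arXiv:1602.08784.

\bibitem{KRSS}
Y.~Kohayakawa, V.~R\"odl, M.~Schacht and J.~Skokan,
\emph{On the triangle removal lemma for subgraphs of sparse pseudorandom graphs},
An irregular mind, Bolyai Soc. Math. Stud., vol.~21, 2010, pp.~359--404.

\bibitem{KRS}
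Y.~Kohayakawa, V.~R\"odl and P.~Sissokho,
\emph{Embedding graphs with bounded degree in sparse pseudorandom graphs},
Israel J. Math. \textbf{139} (2004), 93--137.

\bibitem{Ro}
V.~R\"odl,
\emph{On universality of graphs with uniformly distributed edges},
Discrete Math. \textbf{59} (1986), 125--134.

\bibitem{Th}
A.~Thomason,
\emph{Pseudorandom graphs},
Random graphs '85, North-Holland Math. Stud., vol.~144, 1987, pp.~307--331.

\end{thebibliography}

\end{document}
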